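\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Bound state decay for many-body non-local operators]
{Bound state decay for many-body non-local Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles in $\R^d$ with kinetic energies of order $\alpha\in(0,2)$ and decaying pair
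potentials of Kato class. We prove that every eigenfunction below the essential spectrum, in any
symmetry sector, is bounded by the product of the one-particle jump kernels, and that the ground state
is comparable to this product. We also obtain two-sided pointwise estimates at a two-cluster threshold,
for short range and for repulsive long range potentials. There a bound cluster behaves diffusively,
although its constituents do not. For short range potentials the threshold state is square integrable
if and only if $d>2\alpha$ when one particle escapes, and if and only if $d>4$ when a cluster escapes.
\end{abstract}

\maketitle

\section{Introduction}

How fast a bound state of several particles falls off in configuration space is a classical question
about Schr\"odinger operators. For eigenvalues below the essential spectrum it was answered in the work
of Deift, Hunziker, Simon and Vock \cite{DHSV}, Agmon \cite{Ag}, and Carmona and Simon \cite{CS}. The
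decay is exponential, its rate depends on the direction through the energies of the subsystems, and on
a logarithmic scale the ground state attains the upper bound.

At the edge of the essential spectrum the energy gap behind these results is missing, and the tails of
the potentials become decisive. A helium-type atom at critical coupling still has a ground state
\cite{HHS}, whose stretched exponential decay was determined by Hundertmark, Jex and Lange \cite{HJL}.
For short range systems whose essential spectrum starts at zero we refer to \cite{BB}, and for a general
theory of two-cluster thresholds to \cite{SW}.

When the Laplacian is replaced by the fractional Laplacian $(-\Delta)^{\alpha/2}$, which for $\alpha=1$
describes a massless relativistic particle, the decay follows a power law. For one particle in a
decaying potential, Carmona, Masters and Simon \cite{CMS} showed that a ground state of negative energy
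is comparable to the jump kernel $\nu(x)\asymp|x|^{-d-\alpha}$ at infinity. Kaleta and L\H orinczi
extended this to a large class of L\'evy operators \cite{KL17}. They also treated zero energy
\cite{KL20}, where a slowly decaying repulsive potential $V$ gives the decay $\nu/V$.

The corresponding problem for several particles has, to our knowledge, remained open. It concerns
\[
H=\sum_{i=1}^N(-\Delta_{x_i})^{\alpha/2}+\sum_{0\le i<j\le N}V_{ij}(x_i-x_j),\qquad x_0=0,
\]
on $L^2(\R^{Nd})$. The one-particle theorems do not apply to this operator, for two reasons. The total
potential does not tend to zero at infinity. Moreover, the particles jump one at a time, so the L\'evy
measure on $\R^{Nd}$ is singular. The known many-body estimates are exponential upper bounds for massive
relativistic particles \cite{Na,BHHV}, while the ground state estimates for singular L\'evy measures in
\cite{KS,KRS} require confining potentials. Power tails of two-body bound states also appear in the
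physics of long range spin chains \cite{Kr}.

In this paper we solve the problem below the essential spectrum. Write $\jp y=(1+|y|^2)^{1/2}$. In
Theorem \ref{th:below} we show that every eigenfunction there, for bosons as well as for fermions,
satisfies
\[
|\varphi(x)|\le c\prod_{i=1}^N\jp{x_i}^{-d-\alpha},
\]
and that the positive ground state obeys the reverse inequality too. In contrast with Agmon's theorem,
the energies of the subsystems affect only the constants. Theorem \ref{th:free} gives the two-sided
estimate for a system without external field.

Our main result, Theorem \ref{th:main}, treats a threshold at which a cluster of $n$ particles can leave
the rest of the system at no cost in energy. We prove that a decaying solution exists exactly when $H$
has a virtual level, and we estimate it from both sides on all of $\R^{Nd}$. Put $\gamma=\alpha$ if
$n=1$, and $\gamma=2$ if $n\ge2$ and $d\ge2$. For potentials with tails of order $|y|^{-\beta}$, and with
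the cluster at position $z$, the solution is comparable to
\[
\jp z^{\beta-n(d+\alpha)}\quad\text{if $\beta<\gamma$ and the net tail is repulsive},\qquad
\jp z^{\gamma-d}\quad\text{if $\beta>\gamma$ and $d>\gamma$}.
\]
Thus for a bound cluster the borderline between long and short range, and the distinction between
eigenvalues and resonances, are those of the Laplacian, whatever the value of $\alpha$.

The proof reduces the $N$-body equation exactly to a one-body equation at zero energy, with jump kernel
comparable to $\nu^n$. We subtract from the Feynman--Kac kernel a small part supported along the escape
channels, as in Nummelin's splitting of Markov chains \cite{Nu}, and show that this opens a spectral gap.
An estimate of Wiener type, related to those of Jaffard \cite{Ja} and Baskakov \cite{Ba}, turns the gap
into pointwise bounds, and the Birman--Schwinger principle completes the reduction. For local operators a
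reduction of a different kind is used in \cite{SW}. In the reduced equation we weigh the killing in a ball
of radius $|z|/2$ around $z$ against the long jumps out of it, a technique due to \cite{KL20}.

Section 2 introduces the operators and estimates their semigroups, and Section 3 contains the kernel
estimates used throughout. Section 4 deals with eigenvalues below the essential spectrum. In Section 5 we
carry out the reduction, and in Section 6 we derive the decay at threshold. Section 7 gives examples,
explains the exponents, and lists the thresholds which we do not cover.

\section{Many-body non-local Schr\"odinger operators and their semigroups}

\subsection{Operators and cluster decompositions}
We first fix notation. Throughout, $d,N\ge1$ and $0<\alpha<2$. Points of $\R^{Nd}$ are written
$x=(x_1,\dots,x_N)$, and we set $x_0=0$, so that an external field appears as the interaction with a
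particle fixed at the origin. By $f\lesssim g$ we mean $f\le cg$ with a constant independent of the
variables, and $f\asymp g$ means $f\lesssim g\lesssim f$. An unmarked norm is that of $L^2$ or $\ell^2$,
or the corresponding operator norm. Put
\[
\rho(y)=\jp y^{-d-\alpha},\qquad \Pi(x)=\prod_{i=1}^N\rho(x_i).
\]
We will use the elementary bounds
\begin{gather}
\rho(y+z)\lesssim\jp z^{d+\alpha}\rho(y),\qquad
\rho(y)\rho(z)\lesssim\rho(y\pm z)\big(\rho(y)+\rho(z)\big),\label{eq:rho}\\
\rho*\jp\cdot^{-\mu}\asymp\jp\cdot^{-\mu},\qquad 0\le\mu\le d+\alpha.\label{eq:conv}
\end{gather}
To see \eqref{eq:conv} at a point $y$, separate the integral over the ball of radius $|y|/2$ on which the
second factor is largest. In particular, $\Pi*\Pi\asymp\Pi$. By the first bound in \eqref{eq:rho}, lattice
sums of such functions are comparable to the corresponding integrals.

Let $q_t$ be the heat kernel of $(-\Delta)^{\alpha/2}$ on $\R^d$, so that
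$q_t(y)\asymp t^{-d/\alpha}\wedge t|y|^{-d-\alpha}$. Our standing assumptions are the following.
\begin{itemize}
\item[\textbf{(A1)}] For $1\le i\le N$, the operator $-T_i$ acts in the variable $x_i$ and generates a
symmetric pure jump L\'evy process on $\R^d$ with L\'evy density $\nu_i(y)\asymp|y|^{-d-\alpha}$.
\item[\textbf{(A2)}] $V(x)=\sum_{0\le i<j\le N}V_{ij}(x_i-x_j)+V_\star(x)$, where all terms are real,
$V_\star$ is bounded with compact support in $\R^{Nd}$, each $V_{ij}$ tends to zero at infinity, and
\[
\lim_{t\downarrow0}\,\sup_{y\in\R^d}\int_0^t q_s*|V_{ij}|(y)\,ds=0.
\]
\end{itemize}
The last requirement is the Kato condition. It implies local integrability, and for $d=3$ and $\alpha>1$ it
admits Coulomb singularities. The term $V_\star$ is included for the sake of examples. We write
$V_{ji}(y)=V_{ij}(-y)$ and define $H=\sum_iT_i+V$ as a form sum.

Let $a$ be a partition of $\{0,\dots,N\}$ with at least two blocks. The operator $H_a$ is obtained from $H$
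by omitting $V_\star$ and all $V_{ij}$ with $i,j$ in different blocks. We denote the sum of the omitted
terms by $I_a$, and put $E_a=\inf\Spec H_a$. For a non-empty set $J\subset\{1,\dots,N\}$, the symbols
$H_J,I_J,E_J$ refer to the partition into $J$ and its complement.

\subsection{Feynman--Kac kernels}
By \cite{CK}, the transition density $p^i_t$ of the $i$-th process satisfies $p^i_t\asymp q_t$ for
$0<t\le1$. Let $p_t(x)=\prod_ip^i_t(x_i)$. Since $q_t*q_1=q_{1+t}$, we have
\begin{equation}\label{eq:ptPi}
p_1\asymp\Pi,\qquad p_t*\Pi\asymp\Pi,\quad 0<t\le1.
\end{equation}
By the Feynman--Kac formula \cite{DC}, $e^{-tH}$ has the symmetric kernel
\[
u_t(x,y)=p_t(x-y)\,\ex^{x,y}_t\Big[e^{-\int_0^tV(X_s)ds}\Big],
\]
where the expectation is over the bridge of the $N$ independent processes. The next lemma adapts the
perturbation argument of \cite{BJ,BHJ} to pair potentials.

\begin{lemma}\label{lm:heat}
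Under (A1)--(A2) we have $u_t(x,y)\asymp p_t(x-y)$, uniformly for $0<t\le1$. The same holds for every $H_a$.
\end{lemma}

\begin{proof}
Let $0<s<t\le1$. One of $|y|,|z|$ is at least $|y+z|/2$, and one of $s,t-s$ is at least $t/2$. Hence
$q_s(y)\wedge q_{t-s}(z)\lesssim q_t(y+z)$, and so
\[
q_s(y)q_{t-s}(z)\lesssim q_t(y+z)\big(q_s(y)+q_{t-s}(z)\big).
\]
Under the bridge measure the components $X^i_s$ are therefore independent, with densities
$\lesssim q_s(\cdot-x_i)+q_{t-s}(\cdot-y_i)$. For $i,j\ge1$, the density of $X^i_s-X^j_s$ is then bounded
by a constant times a sum of translates of $q_{2s}$, $q_{2(t-s)}$ and $q_t$, where the translations do not
depend on $s$. Since $tq_t\lesssim\int_{t/2}^tq_s\,ds$, Assumption (A2) gives
\[
\eta(t):=\sup_{x,y}\ex^{x,y}_t\int_0^t|V(X_s)|\,ds\to0,\qquad t\downarrow0.
\]
Choose $t_0$ such that $\eta\le1/2$ on $(0,t_0]$. By the Markov property, the $k$-th term in the expansion
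of the exponential has expectation at most $2^{-k}$ in absolute value. Together with Jensen's inequality
this gives $e^{-1/2}p_t\le u_t\le2p_t$ for $t\le t_0$. The semigroup property extends the comparison to
$t\le1$.
\end{proof}

In particular, for every $L>0$ there is a constant $c(L)$ such that
\begin{equation}\label{eq:harnack}
e^{-H}f(x)\le c(L)\,e^{-H}f(x'),\qquad f\ge0,\quad|x-x'|\le L.
\end{equation}
We will also use Duhamel's formula
\begin{equation}\label{eq:duh}
e^{-H}-e^{-H_a}=-\int_0^1e^{-tH}I_a\,e^{-(1-t)H_a}\,dt,
\end{equation}
which holds as an identity between kernels. By the proof above, the integral converges absolutely.

A \emph{state at energy $E$} is a non-zero bounded real function $\varphi$ which tends to zero at infinity
and satisfies $e^{-tH}\varphi=e^{-tE}\varphi$ for all $t>0$. Since $|e^{-H}\varphi|\lesssim\Pi*|\varphi|$,
every non-zero real solution in $L^p$ with $1\le p<\infty$ is a state. A state in $L^2$ is an
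eigenfunction, and any other state is called a \emph{resonance}.

\section{Self-improving estimates for product kernels}

The first lemma shows that a dilated copy of $\Pi$ is almost unaffected by one step with kernel $\Pi$, even
when long jumps to the origin are counted.

\begin{lemma}\label{lm:weight}
Let $\Pi_L(x)=\Pi(x/L)$ for $L\ge1$. There is a function $\eps(L)$, tending to zero as $L\to\infty$, such that
\[
\int\Pi(w)\,|\Pi_L(x+w)-\Pi_L(x)|\,dw\le\eps(L)\,\Pi_L(x),\qquad x\in\R^{Nd}.
\]
\end{lemma}

\begin{proof}
By changing one variable at a time, it suffices to take $N=1$. Let $r=(L^2+|x|^2)^{1/2}$, so that
$\Pi_L(x)=(L/r)^{d+\alpha}$. For $|w|\le r/2$ we have
$|\Pi_L(x+w)-\Pi_L(x)|\lesssim\Pi_L(x)(1\wedge|w|/L)$. For $|w|>r/2$ we have
$\rho(w)\lesssim L^{-d-\alpha}\Pi_L(x)$, and moreover $\int\Pi_L\lesssim L^d$. Hence the integral is at most
a constant times $\Pi_L(x)\big(L^{-\alpha}+\int\rho(w)(1\wedge|w|/L)\,dw\big)$.
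\end{proof}

Let $\fS$ be a group of permutations of the variables $x_1,\dots,x_N$, and put
$\Pi_\fS(x,y)=\sum_{\pi\in\fS}\Pi(x-\pi y)$. The composition of two kernels bounded by $\Pi_\fS$ is again
bounded by a multiple of $\Pi_\fS$. We now improve an $L^2$ bound to a pointwise one. For matrices, and
without the group, this is a form of Wiener's lemma \cite{Ja,Ba}.

\begin{lemma}\label{lm:wiener}
Let $A$ be an integral operator with $|A(x,y)|\lesssim\Pi_\fS(x,y)$ and $\|A\|<1$. Then there is $\tau<1$
such that $|A^k(x,y)|\lesssim\tau^k\,\Pi_\fS(x,y)$, uniformly in $k\ge1$.
\end{lemma}

\begin{proof}
Let $\delta=\alpha/2$ and $D(x,y)=\min_\pi|x-\pi y|$. The function $D^\delta$ satisfies the triangle
inequality. Define
\[
[A]_0=\sup_x\int|A(x,y)|\,dy,\qquad[A]_1=\sup_x\int|A(x,y)|\,D(x,y)^\delta dy.
\]
Both numbers are finite, $[\,\cdot\,]_0$ is submultiplicative, and $[AB]_1\le[A]_1[B]_0+[A]_0[B]_1$. Let
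$r=\lim_k[A^k]_0^{1/k}$. For every $r'>r$ it follows that $[A^k]_1\lesssim k(r')^k$. Also,
$\|A^k(x,\cdot)\|\lesssim\|A\|^{k-1}$. Fix $\lambda>1$ with $\lambda^{Nd/2}\|A\|<1$, and split the integral
defining $[A^k]_0$ at $D(x,y)=\lambda^k$. The Schwarz inequality gives
\[
[A^k]_0\lesssim\lambda^{kNd/2}\|A\|^{k-1}+k\lambda^{-k\delta}(r')^k.
\]
Thus $r\le\max\{\lambda^{Nd/2}\|A\|,\lambda^{-\delta}r\}$, which forces $r<1$.

Choose $k_0$ such that $B=A^{k_0}$ satisfies $[B]_0\le1/4$. For fixed $y$, the function
$\omega(x)=\sum_\pi\Pi_L(x-\pi y)$ is invariant under $\fS$. By this invariance and Lemma \ref{lm:weight},
\[
\int|B(x,x')|\,\omega(x')\,dx'\le\frac{\omega(x)}4+c\int\Pi(x-x')\,|\omega(x')-\omega(x)|\,dx'
\le\frac{\omega(x)}2,
\]
once $L$ is large, independently of $y$. With this $L$ we have $\omega\asymp\Pi_\fS(\cdot,y)$, and
$|A^j(\cdot,y)|\lesssim\omega$ for $1\le j\le k_0$. Hence
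$|A^{lk_0+j}(\cdot,y)|\lesssim2^{-l}\omega$ for all $l\ge0$.
\end{proof}

\section{Decay of bound states below the essential spectrum}

Suppose that $H$ commutes with a permutation group $\fS$, and let $\cP$ be an orthogonal projection which
is a linear combination of the elements of $\fS$. We write $H_\cP$ for the restriction of $H$ to the range
of $\cP$. This covers bosons and fermions, with or without spin, and also the case $\cP=1$. Note that an
eigenvalue below the essential spectrum of $H_\cP$ may be embedded in that of $H$.

\begin{theorem}\label{th:below}
Let (A1)--(A2) hold, and let $\varphi$ be an eigenfunction of $H_\cP$ with eigenvalue
$E<\inf\Spec_{\rm ess}H_\cP$. Then
\[
|\varphi(x)|\lesssim\prod_{i=1}^N\jp{x_i}^{-d-\alpha},\qquad x\in\R^{Nd}.
\]
If $\varphi\ge0$, then the two sides are comparable. In particular, this is so for the ground state of $H$
whenever $\inf\Spec H<\inf\Spec_{\rm ess}H$.
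\end{theorem}

\begin{proof}
Let $S=e^{E-H}$. By Lemma \ref{lm:heat}, the function $\varphi=S\varphi$ is bounded and the kernel of $S\cP$
is $\lesssim\Pi_\fS$ in absolute value. By assumption, $S\cP$ is the sum of an operator of norm less than one
and an operator of finite rank. Let $\chi$ be the indicator of $\{|x|>L\}$. As $\chi\to0$ strongly when
$L\to\infty$, the operator $A=\chi S\cP\chi$ has norm less than one for large $L$. We have
\[
\chi\varphi=A\chi\varphi+f,\qquad f=\chi S\cP(1-\chi)\varphi,
\]
and $|f|\lesssim\Pi$ because $(1-\chi)\varphi$ is bounded with compact support. Thus
$\chi\varphi=\sum_{k\ge0}A^kf$, and Lemma \ref{lm:wiener} gives
\[
|\chi\varphi(x)|\lesssim\Pi(x)+\int\Pi_\fS(x,y)\Pi(y)\,dy\lesssim\Pi(x).
\]
If $\varphi\ge0$, then $\varphi=S\varphi\gtrsim\Pi*\varphi\gtrsim\Pi$. A ground state can be chosen positive
since $S$ has a positive kernel.
\end{proof}

\section{Reduction to a one-body problem at threshold}

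From now on the bottom of the spectrum is a two-cluster threshold, in the following sense.
\begin{itemize}
\item[\textbf{(A3)}] $E:=\inf\Spec H=\min_JE_J$, and $E_a>E$ for every partition $a$ with at least three blocks.
\end{itemize}
The number $\min_JE_J$ is the edge of the essential spectrum in the HVZ description, cf.\ \cite{LSV}, but we
will not need this fact. We call the elements of $\cJ=\{J:E_J=E\}$ the \emph{open channels}.

\subsection{Splitting of the semigroup}
For $z\in\R^d$, let $z_J\in\R^{Nd}$ have components $z$ for $i\in J$ and $0$ for $i\notin J$. Put
\[
\cA_J=\{z_J:z\in\Z^d\},\qquad\cA=\bigcup_{J\in\cJ}\cA_J.
\]
Thus $\cA$ consists of copies of $\Z^d$ joined at the origin. Let $\1_m$ be the indicator of the cube
$Q_m=m+[0,1)^{Nd}$, and define
\[
Ug=\sum_{m\in\cA}g(m)\1_m,\qquad U^*f(m)=\int_{Q_m}f.
\]
The map $U_J$ is defined in the same way with $\cA_J$ in place of $\cA$. For $J\in\cJ$ we set
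\[
S=e^{E-H},\quad S_J=e^{E-H_J},\qquad R=S-\theta UU^*,\quad R_J=S_J-\theta U_JU_J^*.
\]
By Lemma \ref{lm:heat} we can fix $\theta>0$ so small that the kernels of $R$ and $R_J$ are at least half
those of $S$ and $S_J$. All four kernels are then comparable to $\Pi(x-y)$. Note that $0\le S\le1$ and
$0\le S_J\le1$ as operators.

\begin{lemma}\label{lm:gap}
Under (A1)--(A3) we have $\|R\|<1$, and $\|R_J\|<1$ for every $J\in\cJ$.
\end{lemma}

\begin{proof}
Since $R$ has a non-negative symmetric kernel, its norm is the supremum of $\langle f,Rf\rangle$ over
non-negative unit vectors, and it is at most one. Suppose that $\langle f_k,Rf_k\rangle\to1$ for a sequence
of such vectors. Then $\|f_k-Sf_k\|\to0$ and $\|U^*f_k\|\to0$, so that $\|U^*Sf_k\|\to0$. By
\eqref{eq:harnack}, for every $L$,
\[
\int_{\dist(x,\cA)\le L}(Sf_k)^2dx\le c(L)\,\|U^*Sf_k\|^2\to0.
\]
The same integral of $f_k^2$ tends to zero as well. After cutting off and normalizing, we may therefore
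assume that $\dist(\supp f_k,\cA)\to\infty$ and $\langle f_k,Sf_k\rangle\to1$.

Next we localize. Fix $\ell\ge1$, and let $\chi_v$ be the indicator of $D_v=v+[0,\ell)^{Nd}$. Then
\[
\ell^{-Nd}\int\|\chi_vf_k\|^2dv=1,\qquad
\ell^{-Nd}\int\langle\chi_vf_k,S\chi_vf_k\rangle\,dv\ge\langle f_k,Sf_k\rangle-\delta(\ell),
\]
where $\delta(\ell)=c\int\Pi(w)(1\wedge|w|/\ell)\,dw$ tends to zero as $\ell\to\infty$. Hence there are unit
vectors $g_k$, supported in cubes $D_{v_k}$ with $\dist(v_k,\cA)\to\infty$, such that
$\liminf_k\langle g_k,Sg_k\rangle\ge1-\delta(\ell)$.

Pass to a subsequence along which each difference $v_{k,i}-v_{k,j}$, $0\le i<j\le N$, is bounded or tends to
infinity. The bounded differences define a partition $a$. As $\dist(v_k,\cA)\to\infty$, this partition has
at least two blocks and is not that of an open channel. Thus $E_a\ge E+\delta_0$, where $\delta_0>0$ does not
depend on $\ell$, because there are only finitely many partitions. By \eqref{eq:duh}, Lemma \ref{lm:heat}
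and \eqref{eq:ptPi}, the kernel of $S-e^{E-H_a}$ has $L^1$-norm on $D_{v_k}\times D_{v_k}$ at most
\[
c(\ell)\int\Pi(w-v_k)\,|I_a(w)|\,dw.
\]
This tends to zero, since $\rho*|V_{ij}|$ vanishes at infinity and $V_\star$ has compact support. The kernel
is bounded, so its $L^2$-norm on the same set tends to zero too. We conclude that
$1-\delta(\ell)\le e^{-\delta_0}$, which is false for large $\ell$.

For $R_J$ we repeat the argument with $H_J$ and $\cA_J$. The partition $a$ now has at least two blocks and
differs from that of $J$. The limiting operator belongs to the common refinement of these two partitions,
which has at least three blocks. By (A3), its spectrum again lies strictly above $E$.
\end{proof}

We can now define
\[
G=\sum_{k\ge0}R^k,\quad G_J=\sum_{k\ge0}R_J^k,\qquad K=\theta U^*GU,\quad K_J=\theta U_J^*G_JU_J.
\]
By Lemma \ref{lm:wiener} the series also converge in the operator norm of $L^\infty$, and the kernels of
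$G-1$ and $G_J-1$ are comparable to $\Pi(x-y)$. Consequently,
\begin{equation}\label{eq:G}
G\1_m\asymp G_J\1_m\asymp\Pi(\cdot-m),\qquad K(m,m')\asymp\Pi(m-m').
\end{equation}

\begin{lemma}\label{lm:red}
Let (A1)--(A3) hold.
\begin{itemize}
\item[(1)] The map $\varphi\mapsto g=U^*\varphi$ is a bijection from the bounded solutions of
$S\varphi=\varphi$ onto the bounded solutions of $Kg=g$. Its inverse is $\varphi=\theta GUg$.
\item[(2)] As an operator on $\ell^2(\cA)$, $K$ satisfies $0\le K\le1$.
\item[(3)] $K_J(z_J,z'_J)=k_J(z-z')$, where $k_J$ is an even probability distribution on $\Z^d$ with
$k_J\asymp\rho^{|J|}$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $S\varphi=\varphi$ reads $(1-R)\varphi=\theta UU^*\varphi$, which gives (1). With $M=G^{1/2}U$ we have
\[
1-S=G^{-1/2}(1-\theta MM^*)G^{-1/2},\qquad K=\theta M^*M.
\]
Since $1-S\ge0$, part (2) follows. The same identities hold for $S_J$. As $1-S_J$ is non-negative and not
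invertible, we get $\|K_J\|=1$. Both $S_J$ and $U_JU_J^*$ commute with the translations by elements of
$\cA_J$, so $K_J$ is a convolution. Its kernel $k_J$ is even, and it is comparable to $\rho^{|J|}$ by
\eqref{eq:G}. The norm of convolution by a positive function is the sum of that function, which proves (3).
\end{proof}

A first consequence concerns systems without an external field. Their ground state has total momentum zero
and is a function of the relative positions only.

\begin{theorem}\label{th:free}
Let (A1)--(A2) hold with $N\ge2$, $V_\star=0$ and $V_{0j}=0$ for all $j$. Suppose that the particles bind, in
the sense that $E_a>E:=\inf\Spec H$ for every partition $a$ which splits $\{1,\dots,N\}$. Then the bounded
solutions of $e^{-tH}\varphi=e^{-tE}\varphi$, $t>0$, are the multiples of one positive function $\varphi$. It
is invariant under joint translations of all particles, and
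\[
\varphi(x)\asymp\sum_{j=1}^N\prod_{i\ne j}\jp{x_i-x_j}^{-d-\alpha},
\]
where $i$ runs through $\{1,\dots,N\}\setminus\{j\}$.
\end{theorem}

\begin{proof}
Assumption (A3) holds with the single open channel $J=\{1,\dots,N\}$, and $H=H_J$. A bounded solution of
$g=k_J*g$ is constant by the Choquet--Deny theorem \cite{CD}. By Lemma \ref{lm:red}, the bounded fixed points
of $S$ are thus the multiples of $\varphi=GU1$. The joint translations and the operators $e^{t(E-H)}$ commute
with $S$, so they multiply $\varphi$ by positive numbers. For the translations these numbers equal one, as the
supremum norm is preserved. For the semigroup they are multiplicative in $t$, periodic, and bounded away from
zero and infinity by Lemma \ref{lm:heat}. Hence they equal one as well.

By \eqref{eq:G}, $\varphi(x)\asymp\int\prod_i\rho(x_i-z)\,dz$. The lower bound follows by integrating over unit
balls around the points $x_j$. For the upper bound, note that $|x_i-z|\ge|x_i-x_j|/2$ whenever $x_j$ is the
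point nearest to $z$.
\end{proof}

\subsection{Effect of the interaction between the clusters}
We next compare $K$ with the convolutions $k_J$, under the following assumption.
\begin{itemize}
\item[\textbf{(A4)}] All open channels have the same number $n$ of elements, and $n=1$ if $d=1$.
\end{itemize}
The first requirement holds, for instance, when the open channels are permutations of one another. We put
\[
\gamma=\alpha\quad\text{if }n=1,\qquad\gamma=2\quad\text{if }n\ge2.
\]
For $n\ge2$ the function $\rho^n$ has a finite moment of order $d\ge2$. In both cases $\gamma<d+\alpha$,
$\gamma\le n(d+\alpha)-d$, and
\begin{equation}\label{eq:moment}
\sum_{y\in\Z^d}\rho(y)^n\Big(1\wedge\frac{|y|^2}{L^2}\Big)\lesssim L^{-\gamma},\qquad L\ge1.
\end{equation}

\begin{lemma}\label{lm:err}
Let (A1)--(A4) hold, and suppose that all $V_{ij}(y)=O(|y|^{-\beta})$ at infinity, with $0<\beta\le d+\alpha$.
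Then for distinct $J,J'\in\cJ$ and $z,z'\in\Z^d$,
\begin{align}
|K(z_J,z'_J)-k_J(z-z')|&\lesssim\big(\jp z^{-\beta}+\jp{z'}^{-\beta}\big)\rho(z-z')^n,\label{eq:diag}\\
K(z_J,z'_{J'})&\lesssim\big(\rho(z)+\rho(z')\big)\rho(z-z')^n.\label{eq:off}
\end{align}
In particular, if $u$ is a function on $\cA$ with $|u(z_J)|\lesssim\jp z^{-\kappa}$ for all $J\in\cJ$, where
$0\le\kappa\le d$, then
\begin{equation}\label{eq:Ku}
\Big|Ku(z_J)-\sum_{z'}k_J(z-z')u(z'_J)\Big|\lesssim\jp z^{-\min\{\beta+\kappa,\,d+\alpha\}}.
\end{equation}
\end{lemma}

\begin{proof}
With $l=|J\setminus J'|=|J'\setminus J|\ge1$ we have
$\Pi(z_J-z'_{J'})=(\rho(z)\rho(z'))^l\rho(z-z')^{n-l}$. Thus \eqref{eq:off} follows from \eqref{eq:G} and
\eqref{eq:rho}.

Let $m=z_J$ and $m'=z'_J$. The identity $G-G_J=G(R-R_J)G_J$ and \eqref{eq:duh} give
\begin{equation}\label{eq:res}
k_J(z-z')-K(m,m')=\theta\int_0^1\langle F_t,I_JF'_t\rangle\,dt
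+\theta^2\sum_{m''\in\cA\setminus\cA_J}\langle G\1_m,\1_{m''}\rangle\langle\1_{m''},G_J\1_{m'}\rangle,
\end{equation}
where, by Lemma \ref{lm:heat}, \eqref{eq:ptPi} and \eqref{eq:G},
\[
F_t=e^{t(E-H)}G\1_m\asymp\Pi(\cdot-m),\qquad F'_t=e^{(1-t)(E-H_J)}G_J\1_{m'}\asymp\Pi(\cdot-m').
\]
By (A4), each $m''$ in the sum has $m''_i=0$ for some $i\in J$. Hence the indicator of the union of the cubes
$Q_{m''}$ is $\lesssim\sum_{i\in J}\jp{w_i}^{-\beta}$ at the point $w$, and so is $|V_\star(w)|$. The integral
of $|V_{ij}|$ over a unit ball around $y$ is $\lesssim\jp y^{-\beta}$, while $\Pi$ varies by a bounded factor
on unit balls. It therefore suffices to estimate
\[
\int\Pi(w-m)\,\jp{w_i-w_j}^{-\beta}\,\Pi(w-m')\,dw,\qquad i\in J,\quad j\in\{0,\dots,N\}\setminus J.
\]
Integrate over all variables except $w_i$. By \eqref{eq:conv}, the result is at most a constant times
\[
\rho(z-z')^{n-1}\int\rho(z-w_i)\,\rho(w_i-z')\,\jp{w_i}^{-\beta}dw_i.
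\]
The second bound in \eqref{eq:rho} and another use of \eqref{eq:conv} give \eqref{eq:diag}. Finally,
\eqref{eq:Ku} follows from \eqref{eq:diag}, \eqref{eq:off} and \eqref{eq:conv}.
\end{proof}

\section{Decay of states at a two-cluster threshold}

Throughout this section (A1)--(A4) are in force, together with one of the following two conditions on the
tails of the potentials.
\begin{itemize}
\item[\textbf{(A5)}] \emph{Repulsive long range.} For some $0<\beta<\gamma$, the finite limits
$b_{ij}=\lim_{|y|\to\infty}|y|^\beta V_{ij}(y)$ exist, and for every $J\in\cJ$,
\[
b_J:=\sum_{i\in J}\ \sum_{j\in\{0,\dots,N\}\setminus J}b_{ij}>0.
\]
\item[\textbf{(A6)}] \emph{Short range.} We have $d>\gamma$, and all $V_{ij}(y)=O(|y|^{-\beta})$ for some
$\beta>\gamma$.
\end{itemize}
In (A6) we may and will take $\beta\le d+\alpha$. Define
\[
h(z)=\begin{cases}\jp z^{\beta-n(d+\alpha)}&\text{under (A5)},\\ \jp z^{\gamma-d}&\text{under (A6)},\end{cases}
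\qquad
\Phi(x)=\sum_{J\in\cJ}\ \prod_{j\notin J}\rho(x_j)\int_{\R^d}h(z)\prod_{i\in J}\rho(x_i-z)\,dz.
\]
We also regard $h$ as a function on $\cA$, by setting $h(z_J)=h(z)$. Then \eqref{eq:G} gives
\begin{equation}\label{eq:Phi}
\Phi(x)\asymp\sum_{m\in\cA}h(m)\Pi(x-m)\asymp GUh(x).
\end{equation}
In particular, $\Phi\gtrsim\Pi$, and $\Phi$ is bounded and tends to zero at infinity.

\subsection{Comparison functions}
The function $W=1-K1$ on $\cA$ plays the role of the potential in the reduced equation.

\begin{lemma}\label{lm:W}
Under (A5) we have $W(z_J)\asymp|z|^{-\beta}$ for large $|z|$ and every $J\in\cJ$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:Ku} with $u=1$. For the lower bound, sum \eqref{eq:res} over $z'$ and drop the
last term, which is non-negative. By \eqref{eq:off}, the points outside $\cA_J$ contribute $O(\rho(z))$ to
$K1(z_J)$. Thus
\[
W(z_J)\ge\theta\int_0^1\langle F_t,I_J\Xi_t\rangle\,dt-c\rho(z),\qquad\Xi_t=\sum_{z'}F'_t.
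\]
The functions $\Xi_t$ are positive and uniformly bounded, and $\Xi_t\gtrsim1$ on $Q_{z_J}$. If $I_J$ is replaced
by the constant $b_J|z|^{-\beta}$, the first term is therefore $\gtrsim|z|^{-\beta}$. The error made by this
replacement is at most a constant times
\[
\rho(z)+\sum_{i\in J,\ j\notin J}\int\rho(y)\,\big|V_{ij}(z+y)-b_{ij}|z|^{-\beta}\big|\,dy.
\]
The integral over $|y|\le|z|/2$ is $o(|z|^{-\beta})$ by dominated convergence. The integral over the remaining
$y$ is $\lesssim|z|^{-\alpha-\beta}+\rho(z)\int_{|y|\le|z|}|V_{ij}(y)|\,dy$. Since $\beta<d+\alpha$, both this
and $\rho(z)$ are $o(|z|^{-\beta})$.
\end{proof}

Under (A6) we need the Green function $\Gamma_J=\sum_{l\ge0}k_J^{*l}$, which satisfies
\begin{equation}\label{eq:green}
\Gamma_J(z)\asymp\jp z^{\gamma-d}.
\end{equation}
Indeed, by \cite[Th.~1.1]{BL}, a symmetric walk on $\Z^d$ with step probabilities comparable to
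$|z|^{-d-\alpha}$ has $l$-step probabilities comparable to $l^{-d/\alpha}\wedge l|z|^{-d-\alpha}$ for $l\ge2$.
Summation over $l$ gives \eqref{eq:green} for $n=1$, as an atom at zero changes the Green function only by a
constant factor. For $n\ge2$ we have $d\ge3$. By \cite{Uc}, an irreducible symmetric walk on $\Z^d$, $d\ge3$,
with a finite moment of order $d$ has Green function comparable to $\jp z^{2-d}$.

\begin{lemma}\label{lm:barrier}
There are a finite non-empty set $B\subset\cA$ and functions $u_0\asymp1$ and $u_\pm\asymp h$ on $\cA$ such that
\[
Ku_0<u_0,\qquad Ku_+\le u_+-\Pi,\qquad Ku_-\ge u_-\qquad\text{on }\cA\setminus B.
\]
\end{lemma}

\begin{proof}
Recall that $\Pi(z_J)=\rho(z)^n$.

Suppose first that (A5) holds. By Lemma \ref{lm:W} we can take $u_0=1$. Let $\kappa=n(d+\alpha)-\beta$, and note
that $\kappa>d$ because $\beta<\gamma$. For large $L$ put $u(z_J)=h_L(z)=(L^2+|z|^2)^{-\kappa/2}$. If $m=z_J$ with
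$|z|\ge L$, then
\begin{equation}\label{eq:split}
u(m)-Ku(m)=W(m)h_L(z)-\sum_{m'=z'_{J'}\in\cA}K(m,m')\big(h_L(z')-h_L(z)\big).
\end{equation}
The first term is comparable to $|z|^{-\beta-\kappa}\asymp\rho(z)^n$. Here and in the next estimates the
constants do not depend on $L$. We split the sum at $|z'-z|=|z|/2$.

On the inner part, the derivatives of $h_L$ of order $j=1,2$ are $O(|z|^{-\kappa-j})$. Replace $K$ there by $k_J$,
which is even. Taylor's formula and \eqref{eq:moment} bound the resulting sum by $c|z|^{-\kappa-\gamma}$. By
Lemma \ref{lm:err}, the error of the replacement is at most
\[
c|z|^{-\kappa-\beta}\sum_y\rho(y)\Big(1\wedge\frac{|y|}{|z|}\Big)=o(|z|^{-\kappa-\beta}).
\]
On the outer part we use $K(m,m')\lesssim\rho(z-z')^n$. By \eqref{eq:moment}, this part is at most a constant times
\[
\rho(z)^n\sum_{z'}h_L(z')+|z|^{-\kappa-\gamma}\lesssim L^{d-\kappa}\rho(z)^n+|z|^{-\kappa-\gamma}.
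\]
Since $\beta<\gamma$ and $\kappa>d$, the sum in \eqref{eq:split} is an arbitrarily small multiple of $\rho(z)^n$
when $L$ is large. For such a fixed $L$ we have $u-Ku\asymp\Pi$ outside a finite set, and we let $u_+$ be a large
multiple of $u$. As $K(m,0)\asymp\Pi(m)$, we obtain $u_-$ by adding a large constant to the value of $u$ at the
origin.

Suppose now that (A6) holds. Let $\eps=\min\{\beta-\gamma,\alpha\}$ and $\eta(z)=\jp z^{-d-\eps/2}$, and choose
$\mu\in(\gamma,\beta)$. By \eqref{eq:green}, $\Gamma_J*\eta\asymp h$ and $\Gamma_J*\jp\cdot^{-\mu}$ is bounded.
For $z\ne0$ define
\[
u_0(z_J)=1+\Gamma_J*\jp\cdot^{-\mu}(z),\qquad u_+(z_J)=\Gamma_J*\eta(z),\qquad
u_-(z_J)=c_1\Gamma_J(z)-\Gamma_J*\eta(z),
\]
where $c_1$ is so large that $u_-\asymp h$. At the origin we set all three functions equal to one. This changes
their convolutions with $k_J$ by $O(\rho(z))$. Applying \eqref{eq:Ku} with $\kappa=0$ and with $\kappa=d-\gamma$,
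we find at the point $z_J\ne0$ that
\[
u_0-Ku_0=\jp z^{-\mu}+O(\jp z^{-\beta}),\qquad u_\pm-Ku_\pm=\pm\eta(z)+O(\jp z^{-d-\eps}).
\]
The required inequalities follow for large $|z|$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{lemma}\label{lm:comp}
Let $B$ be the set from Lemma \ref{lm:barrier}.
\begin{itemize}
\item[(1)] Let $f\ge0$ be bounded on $\R^{Nd}$ and tend to zero at infinity. If $f\le Sf+\lambda\Pi$ with
$\lambda\ge0$, then
\[
U^*f\le c\big(\lambda+\max_BU^*f\big)h,\qquad f\le c\big(\lambda+\max_BU^*f\big)\Phi,
\]
where $c$ does not depend on $f$ or $\lambda$.
\item[(2)] Let $g>0$ on $\cA$ tend to zero at infinity. If $Kg=g$, then $g\gtrsim h$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following maximum principle. If $v$ tends to zero at infinity on $\cA$, $v\le0$ on $B$, and $v\le Kv$
outside $B$, then $v\le0$. Otherwise $v/u_0$ would attain a positive maximum $t$ at some $m\notin B$, and
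$tu_0(m)=v(m)\le Kv(m)\le tKu_0(m)<tu_0(m)$.

For (1), let $g=U^*f$. Iterating $f\le Rf+\theta Ug+\lambda\Pi$ and using $G\Pi\lesssim\Pi$, we get
\[
f\le\theta GUg+c\lambda\Pi,\qquad g\le Kg+c\lambda\Pi.
\]
The maximum principle applies to $v=g-tu_+$ when $t$ is a large multiple of $\lambda+\max_Bg$. This gives the
first bound, and the second follows from \eqref{eq:Phi}. For (2), apply the maximum principle to $v=tu_--g$ with
$t>0$ small.
\end{proof}

We say that $H$ has a \emph{virtual level} if $\inf\Spec(H-\eps\1_0)<E$ for every $\eps>0$, where $\1_0$ is the
indicator of $Q_0$. We can now prove the main result.

\begin{theorem}\label{th:main}
Let (A1)--(A4) hold, together with (A5) or (A6).
\begin{itemize}
\item[(1)] $H$ has a state at the threshold energy $E$ if and only if it has a virtual level. The state is unique
up to a constant factor and can be chosen positive.
\item[(2)] The positive state $\varphi$ satisfies
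\[
\varphi(x)\asymp\sum_{J\in\cJ}\ \prod_{j\notin J}\rho(x_j)\int_{\R^d}h(z)\prod_{i\in J}\rho(x_i-z)\,dz,
\qquad x\in\R^{Nd}.
\]
In particular, $\varphi(z_J)\asymp h(z)$ for $J\in\cJ$. If $n=1$, then
$\varphi(x)\asymp\sum_{\{i\}\in\cJ}h(x_i)\prod_{j\ne i}\rho(x_j)$.
\item[(3)] Under (A5), $\varphi\in L^p$ for all $p\ge1$. Under (A6), $\varphi\in L^p$ if and only if
$p>d/(d-\gamma)$. Thus $\varphi$ is always an eigenfunction under (A5), and under (A6) it is an eigenfunction if
and only if $d>2\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi$ be a state at energy $E$, and let $g=U^*\varphi$. By Lemma \ref{lm:red}, $g\ne0$ and $Kg=g$. Lemma
\ref{lm:comp}(1), applied to $|\varphi|$, gives $|g|\lesssim h$.

We first show that $g$ has constant sign. Put $v=|g|$, so that $v\le Kv$, and let
$\chi_L(z_J)=1\wedge(2-|z|/L)_+$. By Lemma \ref{lm:red}(2) and the symmetry of $K$,
\begin{equation}\label{eq:cut}
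0\le\langle\chi_Lv,(1-K)\chi_Lv\rangle=-\sum_m\chi_L(m)^2v(m)(Kv-v)(m)+\mathcal D_L,
\end{equation}
where
\[
\mathcal D_L=\frac12\sum_{m,m'}K(m,m')v(m)v(m')\big(\chi_L(m)-\chi_L(m')\big)^2.
\]
Write $m=z_J$ and $m'=z'_{J'}$. By symmetry it suffices to sum over $|z|\le|z'|$. Then $h(z')\le h(z)$, and the
summand vanishes unless $|z|\le2L$. Hence \eqref{eq:moment} gives
\[
\mathcal D_L\lesssim L^{-\gamma}\sum_{|z|\le2L}h(z)^2\to0,\qquad L\to\infty.
\]
Indeed, $h$ is square summable under (A5). Under (A6) we have $\sum_{|z|\le2L}h(z)\lesssim L^\gamma$, and $h$ tends
to zero. It follows from \eqref{eq:cut} that $Kv=v$ at every point where $v\ne0$. At such a point $K|g|=|Kg|$, and
since all entries of $K$ are positive, $g$ has constant sign. After a change of sign, $g=Kg$ is strictly positive.
This also proves uniqueness, because two independent states would have a non-trivial combination with $g(0)=0$.

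By Lemma \ref{lm:comp}(2) we now have $g\asymp h$. Thus $\varphi=\theta GUg\asymp\Phi$ by \eqref{eq:Phi}. The two
special cases in (2) follow from \eqref{eq:harnack} and \eqref{eq:conv}. By \eqref{eq:Phi} and Schur's test,
$\Phi\in L^p$ if and only if $h\in\ell^p$, which proves (3).

Next we show that the existence of $\varphi$ implies a virtual level. Let $f_L=GU\chi_Lg$. Then
$(1-S)f_L=U(1-K)\chi_Lg$, and by $0\le K\le1$ and \eqref{eq:cut},
\[
\langle f_L,(1-S)f_L\rangle=\theta^{-1}\langle K\chi_Lg,(1-K)\chi_Lg\rangle\le\theta^{-1}\mathcal D_L\to0.
\]
Since $te^{-2t}\le1-e^{-t}$ for $t\ge0$, the functions $\psi_L=Sf_L$ satisfy
$\langle\psi_L,(H-E)\psi_L\rangle\to0$. On $Q_0$ they are bounded below by a positive constant, uniformly in $L$,
because $f_L\ge g(0)\1_0$. Hence $H-\eps\1_0$ has spectrum below $E$ for every $\eps>0$.

Conversely, suppose that $H$ has a virtual level. The operator $\1_0e^{-H}$ is Hilbert--Schmidt, so $\1_0$ is
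relatively compact with respect to $H$. For $0<\eps\le1$, the bottom $E_\eps\in[E-\eps,E)$ of the spectrum of
$H-\eps\1_0$ is therefore an eigenvalue, with a positive eigenfunction $\varphi_\eps$. We normalize it by
$\int_{Q_0}\varphi_\eps=1$. The kernel of $e^{-(H-\eps\1_0)}$ lies between $u_1$ and $e^\eps u_1$, so that
$\varphi_\eps\asymp\Pi*\varphi_\eps$, uniformly in $\eps$. Thus each $\varphi_\eps$ tends to zero at infinity, and
the family is uniformly bounded on compact sets. For $0<t\le1$ we have
\begin{equation}\label{eq:eps}
\varphi_\eps=e^{t(E_\eps-H)}\varphi_\eps+\eps\int_0^te^{s(E_\eps-H)}\1_0\varphi_\eps\,ds,
\end{equation}
and the last term is at most $c\eps\Pi$ by Lemma \ref{lm:heat} and \eqref{eq:ptPi}. In particular,
$\varphi_\eps\le S\varphi_\eps+c\Pi$, and Lemma \ref{lm:comp}(1) gives $\varphi_\eps\le c\Phi$ with $c$ independent
of $\eps$. Let $\varphi$ be a weak-$*$ limit in $L^\infty$ along a sequence $\eps\downarrow0$. Then
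$0\le\varphi\le c\Phi$ and $\int_{Q_0}\varphi=1$. Passing to the limit in \eqref{eq:eps} shows that $\varphi$ is a
state at energy $E$.
\end{proof}

\section{Examples and decay mechanisms}

\subsection{Atoms and bound pairs}
In both examples $T_i=(-\Delta_{x_i})^{\alpha/2}$.

\begin{example}
Let $d=3$ and $1<\alpha<2$, and consider an atom with $V_{0j}(y)=-Z/|y|$, $V_{ij}(y)=1/|y|$ for $i,j\ge1$, and
$V_\star=0$. By Theorem \ref{th:below}, every bosonic or fermionic bound state below the ionization threshold is
bounded by $c\prod_i\jp{x_i}^{-3-\alpha}$. The one-particle density of the positive ground state is comparable to
$\jp y^{-6-2\alpha}$.

Let $\mathcal E_k$ be the infimum of the spectrum for $k$ electrons, with no symmetry imposed, and let
$\mathcal E_0=0$. Suppose that $Z<N-1$ and that $\mathcal E_N=\mathcal E_{N-1}<\mathcal E_k$ for all $k\le N-2$. A
free group of electrons has energy zero, so (A3) and (A4) hold, and the open channels are the singletons. Also (A5)
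holds, with $\beta=1$ and $b_J=N-1-Z$. If the atom has a virtual level, then it has a ground state at threshold, and
\[
\varphi(x)\asymp\Big(\sum_{j=1}^N\jp{x_j}\Big)\prod_{i=1}^N\jp{x_i}^{-3-\alpha}.
\]
The loss of the binding energy costs exactly one power of the distance of the outermost electron. This is the
counterpart of the change from exponential to stretched exponential decay found in \cite{HJL}.
\end{example}

\begin{example}
Let $N=2$ and $d\ge2$. Take $V_{12}$ bounded and compactly supported, with
$E=\inf\Spec(T_1+T_2+V_{12})<0$. Let $V_{01}(y)=V_{02}(y)=b\jp y^{-\beta}$ with $b\ge0$, and $V_\star=-\lambda\1_0$.
For $\lambda=0$ we have $\inf\Spec H=E$, as one sees by moving the pair to infinity. Let $\lambda$ be the largest
number for which this equality persists. Then $H$ has a virtual level, and (A3)--(A4) hold with the single open
channel $J=\{1,2\}$. By Theorem \ref{th:main}, a threshold state exists in both of the following cases, and
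\[
\varphi(z,z)\asymp\begin{cases}\jp z^{\beta-2d-2\alpha}&\text{if $b>0$ and $0<\beta<2$},\\
\jp z^{2-d}&\text{if $d\ge3$ and $\beta>2$},\end{cases}
\qquad\varphi(z,0)\asymp\jp z^{-d-\alpha}.
\]
For $d=3$ and $\alpha=1$, a single massless particle in a short range potential has no resonance at zero energy
\cite{RU}. In the second case above, a bound pair of such particles does have one.
\end{example}

\subsection{Decay mechanisms}
We close with an interpretation of the exponents. Below the essential spectrum, the Feynman--Kac weight allows
the paths only a bounded time away from the origin. Each distant particle must then return by a long jump of its
own, which contributes one factor $\rho(x_i)$. Two particles never jump together, so binding them to each other
does not make the return cheaper.

In an open channel the paths may stay for a long time. To move a bound cluster over a large distance, all of its
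$n$ members must make nearly the same jump within a bounded time. This is why $k_J\asymp\rho^n$. For $n\ge2$ and
$d\ge2$ this kernel has finite variance, so the cluster moves diffusively. Two time scales now compete at the
position $z$. The repulsive tail kills the reduced walk after a time of order $1/W\asymp|z|^\beta$, while the walk
leaves the ball of radius $|z|/2$ around $z$ after a time of order $|z|^\gamma$. If $\beta<\gamma$, killing comes
first, and $h\asymp\rho^n/W$ is the lifetime multiplied by the rate of one long jump of the cluster. This is the law
$\nu/V$ of \cite{KL20}, applied to the reduced operator. If $\beta>\gamma$, the walk is almost free and $h$ is its
Green function. For $\alpha<\beta<2$, the same potential is thus of short range for a particle and of long range
for a cluster.

Theorem \ref{th:main} does not cover every threshold. We have not treated a break-up into three or more clusters,
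open channels of different sizes, or thresholds of a symmetry sector lying above $\inf\Spec H$. The borderline
tails $\beta=\gamma$, long range tails with $b_J=0$, short range potentials with $d\le\gamma$, and escaping clusters
in dimension one are also left open.

\end{document}
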